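\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ssect}[thm]{}

\newcommand\I{\mathbb I}
\newcommand\R{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\FF{\mathcal F}
\newcommand\GG{\mathcal G}
\newcommand\KK{\mathcal K}
\newcommand\PP{\mathcal P}
\newcommand\QQ{\mathcal Q}
\newcommand\Carc{\mathcal C_{\rm arc}}
\newcommand\ana{\boldsymbol\Sigma^1_1}
\newcommand\ca{\boldsymbol\Pi^1_1}
\newcommand\cpca{\boldsymbol\Pi^1_2}
\newcommand\spi{\mathcal A(\ca)}
\newcommand\cospi{\check{\mathcal A}(\ca)}
\newcommand\SSS{\boldsymbol\Sigma}
\newcommand\baire{\omega^\omega}
\newcommand\seq{\omega^{<\omega}}
\newcommand\nd{\noindent}
\newcommand\mk{\medskip}
\DeclareMathOperator\diam{diam}

\title[Arc-connected closed sets]{The descriptive complexity of the set of\\ arc-connected closed subsets of a Polish space}
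\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54H05, 03E15, 54F15}

\begin{document}

\begin{abstract}
Debs and Saint Raymond proved that the arc-connected closed subsets of a planar Polish space form a $\cospi$ set. We obtain this bound, and a Borel choice of arcs, under a countability condition much weaker than planarity. We then compute the exact complexity for every compact polyhedron; it is $\cpca$ already for a book with three pages. Finally we determine the whole range of possible complexities: every nontrivial $\cpca$ set is Borel equivalent to the set of arc-connected closed subsets of some one-dimensional continuum.
\end{abstract}

\maketitle

Given a Polish space $X$, let $\Carc(X)$ be the set of its nonempty arc-connected closed subsets. It lies in the Effros Borel space $\FF(X)$, which for compact $X$ we identify with the hyperspace $\KK(X)$, and counting quantifiers shows that it is $\cpca$. By a theorem of Ajtai and Becker this estimate is attained for the cube $\I^3$ (see \cite{kc}, 37.11). Debs and Saint Raymond \cite{dsr} discovered that the plane behaves differently: if $X$ is a Polish subspace of $\R^2$ then $\Carc(X)$ is $\cospi$, that is, its complement is the result of the Suslin operation applied to coanalytic sets. They also proved that $\Carc(\I^2)$ is $\cospi$-complete.

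Their upper bound uses the geometric lemma behind Moore's theorem \cite{mo}, according to which a family of pairwise disjoint triods in the plane is countable. Our purpose is to determine what happens outside the plane.

Call a \emph{sheaf} any set of the form $\bigcup_{i\in I}(J_i\setminus\{b_i\})$, where $I$ is uncountable, $J_i$ is an arc joining a fixed point $a$ to a point $b_i$, and $J_i\not\subset J_j$ for $i\neq j$. Call a space \emph{thin} if every family of pairwise disjoint sheaves in it is countable.

\mk
\nd{\bf Theorem A.} {\it If all the arc-components of a Polish space $X$ are thin, then $\Carc(X)$ is $\cospi$.}
\mk

Every sheaf contains a triod, so Theorem A applies to all Polish spaces which satisfy the conclusion of Moore's theorem, and in particular to Polish subspaces of surfaces. Under Moore's condition alone, the results of \cite{dsr}, Section 6, give the bound $\boldsymbol\Delta^1_2$; they give $\check{\mathcal A}(\cospi)$ when there are only countably many centers of triods. Thinness is strictly weaker than Moore's condition. For instance, if $G$ is any finite connected graph and $v\in G$, then collapsing $2^\omega\times\{v\}$ to a point in $2^\omega\times G$ produces a thin arc-connected continuum.

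The same proof gives the following.

\mk
\nd{\bf Theorem B.} {\it In a thin Polish space the arc-connection relation is Borel, and one can choose in a Borel way an arc between any two distinct points of the same arc-component.}
\mk

In the plane these two statements are due to Debs and Saint Raymond (\cite{dsr1}, \cite{dsr}); for finer information on the planar relation see Hevessy, Uyar and Vejnar \cite{huv}.

In the other direction, the maximal complexity appears as soon as a third page is glued to the square. Let $\TT$ denote a simple triod.

\mk
\nd{\bf Theorem C.} {\it The set $\Carc(\TT\times\I)$ is $\cpca$-complete. Consequently, if $X$ is the polyhedron of a finite simplicial complex, then $\Carc(X)$ is:

a) closed, if $\dim X\leq1$;

b) $\cospi$-complete, if $\dim X=2$ and every edge lies in at most two triangles;

c) $\cpca$-complete in all other cases.}
\mk

This suggests a dichotomy for arbitrary spaces: is $\Carc(X)$ always either $\cospi$ or $\cpca$-complete? Our last result shows that it is not, and that the trivial bound $\cpca$ is the only restriction.

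\mk
\nd{\bf Theorem D.} {\it For every $\cpca$ set $P\subset2^\omega$ there are a one-dimensional continuum $X\subset\R^3$ and a topological embedding $j:2^\omega\to\KK(X)$ such that $j^{-1}(\Carc(X))=P$ and $\Carc(X)\setminus j(2^\omega)$ is Borel.}
\mk

It also follows that no absolute condition on $X$ can be necessary and sufficient in Theorem A (Remark \ref{indep}).

We take from \cite{dsr} the general plan of the upper bound. One isolates a part of the space which is separable for the arc-metric, codes it measurably, and checks that arc-connectedness is coanalytic in the code. The new step is Theorem \ref{clone}, which replaces plane geometry by a boundedness argument. In Theorems C and D, the idea of coding a tree by oscillating curves is Becker's (see \cite{kc}, 33.17 and 37.11). Section numbers of \cite{dsr} refer to its arXiv version.

\section{Some effective preliminaries}

All hyperspaces consist of nonempty sets. We write $sn$ for the finite sequence $s$ followed by the integer $n$.

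\begin{ssect}\label{classes} \emph{The class $\SSS$.}
Let $\SSS$ be the $\sigma$-algebra generated by the analytic sets. The Suslin operation $\mathcal A$ is idempotent, so $\SSS\subset\spi$ and $\mathcal A(\SSS)=\spi$. Since $\mathcal A$ commutes with inverse images, the inverse image of a $\ca$ set under a $\SSS$-measurable mapping is $\cospi$.
\end{ssect}

\begin{ssect} \emph{Conventions.}
Until the end of Section \ref{lift} we fix a nonempty Polish space $X$, a complete distance $d$ and a basis $(U_n)$. The spaces
$$\PP=C(\I,X)\quad\text{and}\quad\QQ=C(2^\omega,\PP)$$
carry their uniform distances, and the elements of $\PP$ are called \emph{paths}. We code $F\in\FF(X)$ by the characteristic function $c_F\in2^\omega$ of $\{n:F\cap U_n\neq\emptyset\}$. The mapping $F\mapsto c_F$ is Borel. A compact set $K$ lies in $F$ if and only if $c_F(n)=1$ whenever $K$ meets $U_n$, which is a Borel condition on $(c_F,K)$.

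For each auxiliary space $Y$ that we use (namely $X$, $\I$, $\PP$, $\QQ$, $\baire$ and some countable products of them) we fix a continuous surjection $\pi_Y:\baire\to Y$. We then fix a real relative to which these spaces are recursively presented, and relative to which the $\pi_Y$ and the countably many Borel sets and mappings defined below from these data alone are $\Delta^1_1$. This covers evaluations, diameters, concatenations of paths, and so on. All lightface notions are relative to this real, which we no longer mention.
\end{ssect}

We need the following classical facts (see \cite{mos}, Chapter 4, especially 4D and 4F).

\begin{thm}\label{eff} Let $z$ be a parameter.

a) If $R$ is $\Pi^1_1$, then so is the relation ``$\exists y'\in\Delta^1_1(y)\ R(y,y')$''.

b) A $\Sigma^1_1(z)$ set either consists of $\Delta^1_1(z)$ points or contains a Cantor set.

c) A nonempty compact $\Delta^1_1(z)$ set has a $\Delta^1_1(z)$ point.

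d) If $B\subset Y\times Y'$ is $\Delta^1_1(z)$ and each nonempty section $B(y)$ has a $\Delta^1_1(z,y)$ point, then the projection of $B$ on $Y$ is $\Delta^1_1(z)$, and $B$ has a Borel uniformization.

e) The set of indices of nonempty well-founded $z$-recursive trees on $\omega$ is not $\Sigma^1_1(z)$.
\end{thm}

\begin{defin}
Let $c\in2^\omega$ and $m=(m_i)\in(\baire)^\omega$. A set is \emph{$m$-analytic} if it is $\Sigma^1_1(c,m_0,\dots,m_{k-1})$ for some $k$. The sequence $m$ is \emph{saturated for $c$} if every nonempty $m$-analytic subset of $\baire$ contains some $m_i$. A point of $Y$ is \emph{listed} if it equals $\pi_Y(m_i)$ for some $i$.
\end{defin}

A set which is $\Sigma^1_1$ in $c$ and finitely many listed points is $m$-analytic. If $m$ is saturated, then every nonempty $m$-analytic subset of $Y$ has a listed point. In particular the image of a listed point under a $\Delta^1_1$ mapping is listed.

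Saturated sequences are essentially the countable coded $\beta$-models of \cite{si}, VII.2. We give their construction in the form that we need.

\begin{lem}\label{sat}
There is a $\SSS$-measurable mapping $c\mapsto m(c)$ such that $m(c)$ is saturated for $c$, for all $c\in2^\omega$.
\end{lem}

\begin{proof}
Choose closed sets $P_i\subset2^\omega\times(\baire)^i\times\baire$ so that every $\Pi^0_1$ relation $P(c,m_0,\dots,m_{k-1},y)$ occurs as $P_i$ for some $i\geq k$, with $m_k,\dots,m_{i-1}$ as dummy variables. Given $c$, we define nonempty closed sets $D_i\subset(\baire)^i$, starting from the singleton $D_0$. Put
$$D'_{i+1}=(D_i\times\baire)\cap P_i(c)$$
if this set is nonempty, and $D'_{i+1}=D_i\times\baire$ otherwise. Take the first $(s_0,\dots,s_i)\in(\omega^i)^{i+1}$, in a fixed enumeration, which is extended coordinatewise by some element of $D'_{i+1}$. Let $D_{i+1}$ be the set of all such elements.

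The successive tuples are coherent and determine a sequence $m=m(c)$. As $D_i$ is closed, $(m_0,\dots,m_{i-1})\in D_i$ for all $i$. Once the earlier decisions are fixed, each decision depends only on countably many analytic conditions on $c$. So $c\mapsto m(c)$ is $\SSS$-measurable.

If $P_i(c,m_0,\dots,m_{i-1},y)$ holds for some $y$, then the first alternative was used at step $i$, and the relation holds for $y=m_i$. Thus every nonempty $\Pi^0_1(c,m_0,\dots,m_{k-1})$ set contains some $m_i$. A nonempty $m$-analytic set is the image of such a set under $h:y\mapsto(y(2n))_n$, so it contains some $h(m_i)$. Finally $\{h(m_i)\}$ is $\Pi^0_1(m_i)$, so $h(m_i)$ is a term of $m$.
\end{proof}

\section{Paths, triods and sheaves}

\begin{ssect} \emph{Normal paths.}
Fix a Whitney function $\mu$ on $\KK(X)$, that is, a continuous real function which vanishes on singletons and is strictly increasing for inclusion. One can take $\mu(K)=\sum_n2^{-n}\diam f_n(K)$, where $f_n=\min(1,d(\cdot,x_n))$ and $(x_n)$ is dense in $X$. A path $\gamma$ is \emph{normal} if it is injective and $\mu(\gamma([0,t]))=t\,\mu(\gamma(\I))$ for all $t$. Normal paths form a Borel set, and each oriented arc has exactly one normal parametrization.
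\end{ssect}

The usual erasure of loops can be performed in a Borel way.

\begin{lem}\label{erase}
There is a Borel mapping which assigns to each path $\gamma$ with $\gamma(0)\neq\gamma(1)$ an arc contained in $\gamma(\I)$ with endpoints $\gamma(0)$ and $\gamma(1)$.
\end{lem}

\begin{proof}
Let $B$ be the set of $(\gamma,A)\in\PP\times\KK(\I)$ such that $0,1\in A$ and $\gamma(s)=\gamma(t)$ for every component $(s,t)$ of $\I\setminus A$. It is closed, and its sections $B(\gamma)$ are compact and nonempty. The minimum on $B(\gamma)$ of a fixed Whitney function of $\KK(\I)$ is lower semicontinuous in $\gamma$. So the minimizers form a Borel set with nonempty compact sections, and we can choose one of them, $A$, as a Borel function of $\gamma$ (\cite{kc}, 28.8).

If $s<t$ are in $A$ and $\gamma(s)=\gamma(t)$, then $A\setminus(s,t)\in B(\gamma)$, so $A\cap(s,t)=\emptyset$ by minimality. Consider the path which agrees with $\gamma$ on $A$ and is constant on the closure of each component of $\I\setminus A$. Its fibers are connected, so its range $\gamma(A)$ is an arc with the required endpoints.
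\end{proof}

By a \emph{triod} we mean a union of three arcs with a common endpoint which are otherwise disjoint.

\begin{lem}\label{triod}
Every sheaf contains a triod. Hence a space with no uncountable family of pairwise disjoint triods is thin.
\end{lem}

\begin{proof}
Suppose that the sheaf $\bigcup_i(J_i\setminus\{b_i\})$, with origin $a$, contains no triod. For $i\neq j$, let $H$ be the component of $J_j\setminus\{a,b_i,b_j\}$ adjacent to $a$. The set $H\cap J_i$ is closed in $H$. If it were nonempty and different from $H$, some subarc of $H$ would meet $J_i$ exactly at one of its own endpoints. That point is not an endpoint of $J_i$, so we would get a triod in the sheaf.

If $H\subset J_i$, then $\overline H$ is a subarc of both $J_i$ and $J_j$ joining $a$ to $b_i$ or to $b_j$. One of the two arcs then contains the other, which is excluded. So $H\cap J_i=\emptyset$. But then short initial segments of any three of the arcs form a triod.
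\end{proof}

\begin{ssect} \emph{Cantor families of arcs.}
For $F\in\FF(X)$, let $\QQ_F$ be the set of $\varphi\in\QQ$ such that the $\varphi(\sigma)$, $\sigma\in2^\omega$, are injective paths in $F$ with a common origin, and
$$\sigma\neq\tau\ \Longrightarrow\ \varphi(\sigma)(\I)\not\subset\varphi(\tau)(\I).$$
Its complement is the projection of an $F_\sigma$ set along a compact space. So $\QQ_F$ is a $G_\delta$ set, and by our conventions it is $\Delta^1_1(c_F)$. For $Z\subset2^\omega$ put
$$\varphi[Z]=\{\varphi(\sigma)(t):\ \sigma\in Z,\ 0\leq t<1\}.$$
If $\varphi\in\QQ_F$ and $Z$ is uncountable, this is a sheaf in $F$. Let $Z_0$ be the set of eventually zero sequences. We call $\varphi$ and $\psi$ \emph{orthogonal} if $\varphi[Z_0]\cap\psi[Z_0]=\emptyset$. This relation is Borel, symmetric and irreflexive.
\end{ssect}

The next lemma adapts the standard way of obtaining perfect cliques for $G_\delta$ relations (compare \cite{ku}).

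\begin{lem}\label{myc}
Suppose that $\QQ_F$ has a nonempty subset $N_0$ without isolated points whose elements are pairwise orthogonal. Then $F$ contains $2^{\aleph_0}$ pairwise disjoint sheaves.
\end{lem}

\begin{proof}
The closure $N$ of $N_0$ in $\QQ_F$ is a perfect Polish space. Let
$$R=\bigl\{((\varphi,Z),(\psi,Z'))\in(N\times\KK(2^\omega))^2:\ \varphi[Z]\cap\psi[Z']=\emptyset\bigr\}.$$
If we restrict $t$ to $[0,1-2^{-k}]$ in the definition of $\varphi[Z]$ and $\psi[Z']$, these sets become compact and their disjointness is an open condition. So $R$ is $G_\delta$. It is also dense, since it contains all pairs for which $\varphi\neq\psi$ are in $N_0$ and $Z,Z'$ are finite subsets of $Z_0$.

The perfect sets form a dense $G_\delta$ subset $\KK_p$ of $\KK(2^\omega)$. Hence $R$ is comeager in $(N\times\KK_p)^2$. By Mycielski's theorem (\cite{kc}, 19.1) there is a Cantor set in $N\times\KK_p$ any two distinct points of which are $R$-related. The corresponding sets $\varphi[Z]$ are the required sheaves.
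\end{proof}

\begin{thm}\label{clone}
Let $F\in\FF(X)$ and let $m$ be saturated for $c=c_F$. If some $\varphi\in\QQ_F$ is orthogonal to all the listed elements of $\QQ_F$, then $F$ is not thin.
\end{thm}

\begin{proof}
For a nonempty tree $T$ on $\omega$ let $T^*=\{(s,t):s\in T,\ t\in\omega^{|s|}\}$. A \emph{$T$-system in} $A\subset\QQ_F$ is a family $(\psi_{s,t})_{(s,t)\in T^*}$ of pairwise orthogonal elements of $A$ such that
$$\operatorname{dist}(\psi_{sn,tk},\psi_{s,t})<2^{-k}\qquad\text{whenever }(sn,tk)\in T^*.$$
We view systems as points of $\QQ^{\seq\times\seq}$, ignoring the coordinates outside $T^*$.

\mk
\nd{\it Claim. If $T$ is well-founded and $c$-recursive, and $A\subset\QQ_F$ is $m$-analytic and contains $\varphi$, then there is a listed $T$-system in $A$.}
\mk

We argue by induction on the rank of $T$. The set of $T$-systems in $A$ is $m$-analytic, so it is enough to show that it is nonempty. Put $\psi_{\emptyset,\emptyset}=\varphi$. If $T=\{\emptyset\}$ we are done. Otherwise enumerate in a sequence the pairs $(n,k)$ with $\langle n\rangle\in T$ and $k\in\omega$. For each pair in turn we choose a listed $T_n$-system, where $T_n=\{s:\langle n\rangle^\frown s\in T\}$, as follows.

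Take a basic neighborhood $V$ of $\varphi$ of diameter $<2^{-k}$. Let $A'$ be the set of elements of $A\cap V$ which are orthogonal to all terms of the systems already chosen. These systems are listed and finite in number, so $A'$ is $m$-analytic. Their terms are listed elements of $\QQ_F$, so $\varphi\in A'$. The induction hypothesis gives a listed $T_n$-system in $A'$, and we place it above the node $(\langle n\rangle,\langle k\rangle)$.

Terms from different systems are orthogonal by construction, and all are orthogonal to $\varphi$ because they are listed. We have obtained a $T$-system in $A$, which proves the Claim.

\mk
The set of indices of nonempty $c$-recursive trees $T$ admitting a $T$-system in $\QQ_F$ is $\Sigma^1_1(c)$. By the Claim and Theorem \ref{eff} e), one of these trees has an infinite branch $\beta$. Fix a system for this tree and put $\chi_t=\psi_{\beta|\ell,\,t}$ for $t\in\omega^\ell$. The $\chi_t$ are pairwise orthogonal, hence distinct, and $\chi_t=\lim_k\chi_{tk}$. So Lemma \ref{myc} applies to $N_0=\{\chi_t:t\in\seq\}$.
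\end{proof}

\section{Arc-lifting in thin spaces}\label{lift}

\begin{ssect} \emph{The listed kernel.}
Let $F\in\FF(X)$, let $m$ be saturated for $c_F$, and put $z=(c_F,m)$. We use the arc-metric of \cite{dsr1} and \cite{dsr}: for $x,y\in F$, let $\delta(x,y)\in[0,\infty]$ be the infimum of the diameters of the paths in $F$ from $x$ to $y$. It satisfies the triangle inequality, $d\leq\delta$, and every path in $F$ is $\delta$-continuous. Let $D$ be the set of listed points of $F$, and
$$S=\{x\in F:\ \inf\nolimits_{u\in D}\delta(x,u)=0\}.$$
\end{ssect}

\begin{lem}\label{kernel}
a) If $\gamma$ is a path in $F$, then $\gamma^{-1}(S)$ is closed. If moreover $\gamma$ is listed, then $\gamma(\I)\subset S$.

b) The set $S$ is $\Delta^1_1(z)$, and each $x\in S$ is joined to a point of $D$ by a $\Delta^1_1(z,x)$ path in $F$.

c) The set of paths $\gamma$ in $F$ such that $\gamma([0,1))\cap S=\emptyset$ is $\Delta^1_1(z)$.
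\end{lem}

\begin{proof}
a) The set $S$ is $\delta$-closed, and the values of a listed path at rational times are listed.

b) Put $u_i=\pi_X(m_i)$ and $N=\{i:u_i\in F\}$. By saturation, for $i,j\in N$ and rational $r$, we have $\delta(u_i,u_j)<r$ if and only if some listed path in $F$ of diameter $<r$ joins $u_i$ to $u_j$. So the array $(\delta(u_i,u_j))_{i,j\in N}$ is $\Delta^1_1(z)$.

Suppose that $(x,\nu)\in X\times N^\omega$ satisfies
\begin{equation}\label{cauchy}
\delta(u_{\nu(k)},u_{\nu(k+1)})<2^{-k}\ \text{ for all }k,\qquad\text{and}\qquad d(u_{\nu(k)},x)\to0.
\end{equation}
Concatenate the first listed paths which witness these inequalities, and add $x$ as last point. This gives a $\Delta^1_1(z,x,\nu)$ path in $F$ from $u_{\nu(0)}$ to $x$. Its tails show that $\delta(u_{\nu(k)},x)\to0$. Hence $x\in S$, and $\delta(u_i,x)=\lim_\ell\delta(u_i,u_{\nu(\ell)})$ for all $i\in N$.

Let $B$ be the set of pairs $(x,\nu)$ which satisfy \eqref{cauchy} and, for all $k$,
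$$\nu(k)=\min\{i\in N:\ \lim\nolimits_\ell\delta(u_i,u_{\nu(\ell)})<2^{-k-1}\}.$$
This set is $\Delta^1_1(z)$. Its section $B(x)$ is empty for $x\notin S$. For $x\in S$ it has exactly one element, given by $\nu(k)=\min\{i\in N:\delta(u_i,x)<2^{-k-1}\}$. By Theorem \ref{eff} b) this element is $\Delta^1_1(z,x)$, hence so is the associated path. By Theorem \ref{eff} d) the set $S$ is $\Delta^1_1(z)$.

c) Consider the $\Delta^1_1(z)$ set of all $(\gamma,k,t)$ such that $\gamma$ is a path in $F$, $t\leq1-2^{-k}$ and $\gamma(t)\in S$. Its sections in $t$ are compact by a). By Theorem \ref{eff} c) and d), its projection on $\PP\times\omega$ is $\Delta^1_1(z)$, and the assertion follows.
\end{proof}

\begin{thm}\label{main}
Let $F\in\FF(X)$ be thin, let $m$ be saturated for $c_F$, and put $z=(c_F,m)$. Then any two points $x,y$ of the same arc-component of $F$ are joined by a $\Delta^1_1(z,x,y)$ path in $F$.
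\end{thm}

\begin{proof}
Call a path \emph{simple} if it lies in $F$ and is $\Delta^1_1(z,x,y)$. We first show that a simple path joins $x$ to a point of $S'=S\cup\{y\}$.

We may assume that $x\notin S'$. Let $\GG$ be the set of normal paths $\gamma$ in $F$ with $\gamma(0)=x$ and $\gamma^{-1}(S')=\{1\}$. By Lemma \ref{kernel} it is $\Delta^1_1(z,x,y)$. It is nonempty, because an arc from $x$ to $y$ has a first point in $S'$.

If $\GG$ contains no simple path, Theorem \ref{eff} b) gives a continuous injection $\varphi:2^\omega\to\GG$. If the range of one element of $\GG$ is contained in that of another, then the two have the same point in $S'$, hence the same endpoints and the same range; being normal, they are equal. Thus $\varphi\in\QQ_F$. Now $\varphi[Z_0]$ is disjoint from $S$. On the other hand, if $\psi\in\QQ_F$ is listed, so are the paths $\psi(\sigma)$ for $\sigma\in Z_0$, and $\psi[Z_0]\subset S$ by Lemma \ref{kernel} a). By Theorem \ref{clone} the set $F$ is not thin, a contradiction.

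By symmetry, a simple path joins $y$ to a point of $S\cup\{x\}$. If neither of these two paths joins $x$ and $y$, they end at $\Delta^1_1(z,x,y)$ points of $S$. By Lemma \ref{kernel} b) they can be extended to simple paths ending at points $u,v\in D$. As $u$ and $v$ are in the same arc-component of $F$, saturation provides a listed path in $F$ between them. This path is simple, and it remains to concatenate the three paths.
\end{proof}

The next statement requires no hypothesis on $X$.

\begin{corol}\label{sandwich}
For every Polish space $X$ there is a $\cospi$ set $\mathcal D\subset\Carc(X)$ which contains all the thin elements of $\Carc(X)$.
\end{corol}

\begin{proof}
Let $\mathcal D$ be the set of all $F$ such that any $x,y\in F$ are joined by a $\Delta^1_1(c_F,m(c_F),x,y)$ path in $F$, where $m(\cdot)$ is given by Lemma \ref{sat}. By Theorem \ref{eff} a), $\mathcal D$ is the inverse image of a $\ca$ set under the $\SSS$-measurable mapping $F\mapsto(c_F,m(c_F))$. So it is $\cospi$ by \ref{classes}. Clearly $\mathcal D\subset\Carc(X)$, and the last assertion is Theorem \ref{main}.
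\end{proof}

\begin{proof}[Proof of Theorem A]
Each $F\in\Carc(X)$ lies in one arc-component of $X$, hence is thin. So $\Carc(X)=\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Use Theorem \ref{main} with $F=X$, and apply Theorem \ref{eff} d) to the set of all $((x,y),\gamma)$ with $\gamma(0)=x$ and $\gamma(1)=y$. Its projection, which is the arc-connection relation, is Borel, and we obtain a Borel choice of paths. Lemma \ref{erase} turns it into a Borel choice of arcs.
\end{proof}

\section{The exact complexity for polyhedra}

\begin{thm}\label{book}
The set $\Carc(\TT\times\I)$ is $\cpca$-complete.
\end{thm}

We work in $\R^3$, with coordinates $(x,y,w)$. We identify $\R^2$ with the plane $w=0$, and $\R$ with the $x$-axis. The three \emph{pages} are the closed upper and lower half-planes $H_1,H_2$ of $\R^2$ and the half-plane $H_3=\{y=0,\ w\geq0\}$. Any compact subset of their union lies in a copy of $\TT\times\I$. We shall draw in these pages a Cantor set of disjoint trees, all accumulating on one arc-connected base.

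\begin{ssect} \emph{The base.}
Starting from $c_\emptyset=0$ and $r_\emptyset=1$, define for $s\in\seq$ and $n\in\omega$
$$r_{sn}=2^{-n-5}r_s,\qquad c_{sn}=c_s-8r_{sn},$$
$$I_s=[c_s-2r_s,\,c_s+2r_s],\qquad I'_s=[c_s-r_s/2,\,c_s].$$
The intervals $I_{s0},I_{s1},\dots$ are disjoint, lie in $I'_s\setminus\{c_s\}$ in this order from left to right, and converge to $c_s$. Hence each set $\{c_s:|s|\leq k\}$ is compact, and the closure $Q$ of $\{c_s:s\in\seq\}$ satisfies
$$Q\cap I_s\subset\{c_s\}\cup\bigcup\nolimits_nI'_{sn}\subset I'_s.$$
The \emph{base} is the arc-connected compact set
$$B=([-1,0]\times\{-1\})\ \cup\ (Q\times[-1,0])\ \cup\ \bigcup\nolimits_s\bigl(\{c_s\}\times[0,8^{-|s|}/4]\bigr).$$
\end{ssect}

\begin{ssect} \emph{The edges.}
Fix a Cantor set $C\subset[1,2]$. For $t\in C$ put $a_s(t)=c_s-tr_s$ and $b_s(t)=c_s+tr_s$. The \emph{edges of parameter $t$} are the following arcs:

-- for $s\neq\emptyset$, the tent $\Lambda_s(t)=\{(x,y)\in H_1:\ |x-c_s|/r_s+8^{|s|}y=t\}$, which joins $a_s(t)$ to $b_s(t)$;

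-- the half-circle $U_{sn}(t)\subset H_2$ with diameter $[b_{sn}(t),a_{s(n+1)}(t)]$;

-- the half-circle $V_s(t)\subset H_3$ with diameter $[a_{s0}(t),b_s(t)]$.

\nd The union over $t\in C$ of the edges with a given name and index is called a \emph{ribbon}. Put
$$R_s(t)=V_s(t)\cup\bigcup\nolimits_n\bigl(\Lambda_{sn}(t)\cup U_{sn}(t)\bigr),\qquad G(t)=\bigcup\nolimits_sR_s(t).$$
\end{ssect}

\begin{lem}\label{edges}
a) The edges are disjoint from $B$. Two distinct edges can meet only at a common endpoint, and only if they have the same parameter.

b) For each $\varepsilon>0$, all but finitely many ribbons lie in the $\varepsilon$-neighborhood of $B$.
\end{lem}

\begin{proof}
a) The points $a_s(t),b_s(t)$ lie in $I_s\setminus I'_s$. These sets are pairwise disjoint and miss $Q$, so the points are all distinct and are not in $B$. An edge meets the $x$-axis only at its endpoints. It remains to show that the edges in each page are disjoint from one another and from $B$.

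In $H_1$, tents with the same index are distinct level sets of one function, and tents with incomparable indices lie over disjoint intervals. The tents whose index strictly extends $s$, and the part of $B\cap H_1$ over $I_s$, lie in $I'_s\times[0,8^{-|s|}/4]$. On this rectangle $|x-c_s|/r_s+8^{|s|}y\leq3/4$, so it misses every $\Lambda_s(t)$.

In $H_2$, the diameters of the $U_{sn}(t)$, $t\in C$, are strictly nested. They lie in the open interval between $I'_{sn}$ and $I'_{s(n+1)}$. These intervals are pairwise disjoint, have length less than $1$ and miss $Q$.

In $H_3$, the diameters of the $V_s(t)$, $t\in C$, are strictly nested subintervals of $I_s$. If $u$ strictly extends $s$, the diameter of $V_u(t')$ lies in $[c_{s0}-r_{s0}/2,\,c_s]$, hence in the interior of the diameter of $V_s(t)$. Incomparable indices give disjoint diameters.

b) Both $U_s(t)$ and $V_s(t)$ lie within $4r_s$ of $c_s$, and $\Lambda_{sn}(t)$ lies within $10r_{sn}$ of $\{c_s\}\times[0,8^{-|s|}/4]$. Only finitely many $r_s$ exceed any given positive number.
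\end{proof}

Thus $R_s(t)$ is a ray which starts at $b_s(t)$ and passes through all the $b_{sn}(t)$. The set $G(t)$ is a copy of a fixed locally finite tree $G$, with root $b_\emptyset(t)$. By Lemma \ref{edges} the set $X_0=B\cup\bigcup_tG(t)$ is compact, and the ribbons form a locally finite compact cover of $X_0\setminus B$. So the natural bijection $C\times G\to X_0\setminus B$ is a homeomorphism.

\begin{lem}\label{branch}
Let $T$ be a nonempty tree on $\omega$, and let $t\in C$. The root $b_\emptyset(t)$ can be joined to $B$ by an arc in $B\cup\bigcup_{s\in T}R_s(t)$ if and only if $T$ is ill-founded.
\end{lem}

\begin{proof}
Suppose that $\sigma$ is a branch of $T$. Follow each $R_{\sigma|k}(t)$ from $b_{\sigma|k}(t)$ to $b_{\sigma|(k+1)}(t)$. The sets $R_{\sigma|k}(t)$ shrink to the point $\lim_kc_{\sigma|k}\in Q$, so we obtain an arc ending in $B$.

Conversely, take an arc from the root which meets $B$ only at its last point. Without this point it is an infinite ray of the tree $G(t)$. It cannot contain a tail of any $R_s(t)$, since such a tail contains infinitely many disjoint tents of diameter at least $8^{-|s|-1}$. So there is $\sigma\in\baire$ such that it contains $V_{\sigma|k}(t)$ for all $k$, and $\sigma$ is a branch of $T$.
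\end{proof}

\begin{proof}[Proof of Theorem \ref{book}]
Let $P\subset2^\omega$ be $\cpca$. Since ill-foundedness is $\ana$-complete, there is a continuous mapping $(\zeta,t)\mapsto T(\zeta,t)$ from $2^\omega\times C$ to the nonempty trees on $\omega$ such that
$$\zeta\in P\iff\forall t\in C,\ T(\zeta,t)\text{ is ill-founded}.$$
Put
$$K_\zeta=B\cup\bigcup\{R_s(t):\ t\in C,\ s\in T(\zeta,t)\}.$$
For each $s$ the set $\{t:s\in T(\zeta,t)\}$ is clopen and is a locally constant function of $\zeta$. By Lemma \ref{edges} b), $K_\zeta$ is compact and $\zeta\mapsto K_\zeta$ is a uniform limit of locally constant mappings, hence continuous.

A connected subset of $X_0\setminus B$ lies in a single $G(t)$. The base and each $K_\zeta\cap G(t)$ are arc-connected. So by Lemma \ref{branch}, $K_\zeta$ is arc-connected exactly when $\zeta\in P$.
\end{proof}

\begin{proof}[End of the proof of Theorem C]
In case a) every subcontinuum of $X$ is arc-connected, and the continua form a closed subset of $\KK(X)$.

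In case b) the complement of the vertices is covered by countably many open sets, each homeomorphic to a subset of the plane. In a disjoint family of triods only finitely many contain a vertex, and each of the others has a subtriod in one of these open sets. By Moore's theorem the family is countable. So $\Carc(X)$ is $\cospi$ by Lemma \ref{triod} and Theorem A. It is complete because $X$ contains a square and $\Carc(\I^2)$ is $\cospi$-complete (\cite{dsr}, Theorem C).

In case c) the polyhedron contains a $3$-simplex or three triangles with a common edge. Hence it contains a copy of $\TT\times\I$, and Theorem \ref{book} applies.
\end{proof}

\section{The range of possible complexities}

We now prove Theorem D, and fix a $\cpca$ set $P\subset2^\omega$. We first code the condition $\zeta\in P$ in a continuum $K_\zeta$ with infinitely many arc-components. We then link infinitely many of these components by a ray which accumulates on all of $K_\zeta$. An arc-connected closed set which meets infinitely many of the linked components will have to be the whole space, and the other ones will be recognized by a Borel condition.

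Compactifications of a ray with a prescribed remainder are classical \cite{ab}. We use the elementary fact behind them: a continuum in $\R^n$ can be approximated, in the Hausdorff distance $d_H$, by the range of a polygonal path joining any two prescribed points of it. We also use two theorems of dimension theory (see \cite{en}, Chapter 1). A compact metric space which is a countable union of closed sets of dimension $\leq1$ has dimension $\leq1$, and every such space embeds in $\R^3$.

\begin{ssect} \emph{The continuum $L$.}
Let $L\subset\R^2$ be the closure of the graph of
$$x\mapsto x\sin\frac1{\sin(\pi/x)}\qquad(0<x<1,\ 1/x\notin\omega).$$
Its arc-components are the singleton $\{p\}$, where $p=(0,0)$, the vertical segments over the points $1/k$, and the pieces of the graph between these segments. Enumerate those other than $\{p\}$ as $O_1,O_2,\dots$; each is homeomorphic to an interval. The continua $L_n=L\cap\{x\leq1/(n+1)\}$ decrease from $L_0=L$ to $\{p\}$, and each of them meets infinitely many $O_k$.
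\end{ssect}

\begin{ssect} \emph{The compact space $K$.}
In this section $G$ is the infinite binary tree, viewed as a topological graph. Its vertex set is $2^{<\omega}$, and each $s\neq\emptyset$ is joined to its predecessor by an edge $e_s$. Let $G_n$ be the subtree spanned by the vertices of length $\leq n$, and let $[u,v]$ denote the segment between $u,v\in G$. Let $w(s)$ be the number of ones in $s$. Choose a continuous $g:G\to\R^2$ which sends every vertex to $p$ and satisfies
$$d_H(g(e_s),L_{w(s)})<2^{-|s|}.$$
Put $W=2^\omega\times G$, let $W^+=W\cup\{\infty\}$ be its one-point compactification, and define
$$K=\{((t,u),g(u)):(t,u)\in W\}\ \cup\ (\{\infty\}\times L)\ \subset\ W^+\times\R^2.$$
We identify the two parts with $W$ and $L$. Then $K=W\cup L$ is compact and one-dimensional, and $W$ is open in it. From now on we regard $K$ as a subset of $\R^3$.

For $t,\sigma\in2^\omega$, the arcs $\{t\}\times e_{\sigma|n}$ converge in $\KK(K)$, and
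\begin{equation}\label{limits}
\lim_n\ \{t\}\times e_{\sigma|n}=
\begin{cases}
\{p\}&\text{if $\sigma$ has infinitely many ones},\\
L_i&\text{if $\sigma$ has exactly $i$ ones}.
\end{cases}
\end{equation}
Put $O_0=W\cup\{p\}$. The sets $O_k$, $k\geq0$, are $\sigma$-compact and partition $K$.
\end{ssect}

\begin{lem}\label{arcsK}
Every arc in $K$ lies in a single $O_k$. An arc which starts in $W$ and meets $L$ first meets it at $p$, after following a tail of a branch with infinitely many ones.
\end{lem}

\begin{proof}
Before its first point in $L$, an arc starting in $W$ is an infinite ray in some $\{t\}\times G$. It eventually follows a branch, and it converges. So the second assertion follows from \eqref{limits}.

Now consider an arc starting at a point of $L\setminus\{p\}$, and stop it at $p$ if it reaches $p$. The stopped arc cannot meet $W$: running it backwards from a point of $W$ would contradict the second assertion. So it lies in $L$, hence in one $O_k$ with $k\geq1$. In particular the arc never reaches $p$.
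\end{proof}

\begin{ssect} \emph{The continua $K_\zeta$.}
The set of binary trees having a branch with infinitely many ones is $\ana$-complete (\cite{kc}, 27.3). So there is a continuous mapping $(\zeta,t)\mapsto T(\zeta,t)$ from $2^\omega\times2^\omega$ to the binary trees such that $\zeta\in P$ if and only if $T(\zeta,t)$ has such a branch for every $t$. We may add the branch $0^\infty$ to all these trees. Put
$$K_\zeta=L\cup\bigcup\bigl\{\{t\}\times e_s:\ t\in2^\omega,\ \emptyset\neq s\in T(\zeta,t)\bigr\}.$$
The trace of $K_\zeta$ on $2^\omega\times G_n$ is compact and locally constant in $\zeta$, and for large $n$ the rest of $K$ is close to $L$. So $K_\zeta$ is compact and depends continuously on $\zeta$. It is connected, since each of its trees accumulates on $L$. By \eqref{limits} and Lemma \ref{arcsK},
\begin{equation}\label{codeP}
K_\zeta\cap O_0\text{ is arc-connected}\iff\zeta\in P.
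\end{equation}
\end{ssect}

\begin{ssect} \emph{The continua $X_\zeta$.}
Put $o_0=p$ and choose $o_k\in O_k$ for $k\geq1$. Since $\zeta\mapsto K_\zeta$ is uniformly continuous, we can choose continuous mappings $f_\zeta:[0,\infty)\to\R^3$ such that, for all $k$,
$$f_\zeta(k)=o_k,\qquad d_H\bigl(f_\zeta([k,k+1]),K_\zeta\bigr)<2^{-k},$$
and the restriction of $f_\zeta$ to $[k,k+1]$ is locally constant in $\zeta$. Define $\rho_\zeta:[0,\infty)\to\R^3\times\mathbb C$ by
$$\rho_\zeta(v)=\bigl(f_\zeta(v),\,2^{-k}(1-e^{2\pi iv})\bigr)\qquad(k\leq v\leq k+1).$$
We identify $\R^3$ with $\R^3\times\{0\}$. The mapping $\rho_\zeta$ is continuous and injective, and $\rho_\zeta(v)\in K$ exactly when $v$ is an integer. The set
$$X_\zeta=K_\zeta\cup\rho_\zeta([0,\infty))$$
is a continuum which depends continuously on $\zeta$. Define $\kappa=\kappa_\zeta:X_\zeta\to[0,\infty)$ by $\kappa(\rho_\zeta(v))=v$, and $\kappa=k$ on $K_\zeta\cap O_k$.
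\end{ssect}

\begin{lem}\label{crit}
A nonempty set $F\subset X_\zeta$ is arc-connected if and only if:

(i) $\rho_\zeta([\kappa(x),\kappa(y)])\subset F$ whenever $x,y\in F$ and $\kappa(x)<\kappa(y)$;

(ii) each $F\cap O_k$ is empty or arc-connected.
\end{lem}

\begin{proof}
The conditions are clearly sufficient. For the converse we first check that $\kappa$ is continuous on every arc $J\subset X_\zeta$.

The sets $A_k=\rho_\zeta((k,k+1))$ are disjoint open subsets of $X_\zeta$, and the boundary of $A_k$ is $\{o_k,o_{k+1}\}$. If $J$ meets $A_k$ and has no endpoint in it, then $J\supset A_k$. Since $\diam A_k\to\diam K_\zeta>0$, the arc $J$ meets only finitely many $A_k$. It is therefore a finite union of subarcs, each lying in $K$ or in some $\overline{A_k}$. On the former $\kappa$ is constant by Lemma \ref{arcsK}, and on the latter it is continuous.

By the intermediate value theorem, an arc joining $x$ to $y$ contains $\rho_\zeta(v)$ for every non-integer $v$ between $\kappa(x)$ and $\kappa(y)$. Arcs being closed, this gives (i).

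Suppose next that $x,y\in O_k$, and that an arc from $x$ to $y$ has a point $q$ with $\kappa(q)\neq k$. Its two subarcs issuing from $q$ then both contain $\rho_\zeta(v)$ for all non-integers $v$ between $k$ and $\kappa(q)$, which is impossible. So the arc lies in $O_k$, and this gives (ii).
\end{proof}

\begin{lem}\label{rigid}
The set $X_\zeta$ is arc-connected if and only if $\zeta\in P$. An arc-connected closed set $F\subset X_\zeta$ which meets infinitely many $O_k$ equals $X_\zeta$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{codeP} and Lemma \ref{crit}. For the second, (i) shows that $F$ contains a tail of the ray $\rho_\zeta$. Being closed, it contains $K_\zeta$. In particular $p\in F$, so by (i) again $F$ contains the whole ray.
\end{proof}

\begin{lem}\label{borel}
The set of pairs $(\zeta,F)$, where $F\in\Carc(X_\zeta)$ meets only finitely many $O_k$, is Borel.
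\end{lem}

\begin{proof}
We use repeatedly that projections of $\sigma$-compact sets are $\sigma$-compact. In particular the set $\mathcal H$ of pairs $(\zeta,F)$, where $F\in\KK(X_\zeta)$ meets only finitely many $O_k$, is Borel. We show that the conditions of Lemma \ref{crit} are Borel on $\mathcal H$.

The graph of $(\zeta,x)\mapsto\kappa_\zeta(x)$ is $\sigma$-compact. Condition (i) fails when there are $x,y\in F$ and $v$ with $\kappa_\zeta(x)<v<\kappa_\zeta(y)$ and $\rho_\zeta(v)\notin F$. This is a $\sigma$-compact condition on $(\zeta,F)$.

For $k\geq1$, condition (ii) fails when some point of the interval $O_k$ is outside $F$ and lies between two points of $F\cap O_k$. For $k=0$ and $p\notin F$, it fails when there are $(t,u),(t',u')\in F\cap W$ such that $t\neq t'$ or $\{t\}\times[u,u']\not\subset F$. These conditions are again $\sigma$-compact.

There remains the case $k=0$ and $p\in F$. We claim that, on $\mathcal H$, the set $F\cap O_0$ is then arc-connected if and only if
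\begin{equation}\label{konig}
\forall n\quad\forall(t,u)\in F\cap(2^\omega\times G_n)\quad\exists s\in2^n\qquad\{t\}\times[u,s]\subset F.
\end{equation}
The condition is necessary, since an arc from $(t,u)$ to $p$ leaves $\{t\}\times G_n$ through a vertex of length $n$. Conversely, assume \eqref{konig}. By K\"onig's lemma each $(t,u)\in F\cap W$ is the origin of a ray in $F$ which eventually follows a branch $\sigma$. If $\sigma$ had finitely many ones, then by \eqref{limits} the set $F$ would contain some $L_i$ and would meet infinitely many $O_k$. So the ray converges to $p$, and the claim follows.

Since $2^n$ is finite, the relation ``$\exists s\in2^n,\ \{t\}\times[u,s]\subset F$'' is closed. Hence the negation of \eqref{konig} is $\sigma$-compact too.
\end{proof}

\begin{proof}[Proof of Theorem D]
Identify $2^\omega$ with the middle-thirds set in $\I$, and put
$$X'=\bigcup\nolimits_\zeta\{\zeta\}\times X_\zeta,\qquad j(\zeta)=\{\zeta\}\times X_\zeta.$$
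The set $X'$ is compact and $j$ is an embedding. Every connected subset of $X'$ lies in one $j(\zeta)$. By Lemmas \ref{rigid} and \ref{borel}, $j^{-1}(\Carc(X'))=P$ and $\Carc(X')\setminus j(2^\omega)$ is Borel.

To obtain a continuum, fix an arc $J\subset L$. For each component $(\alpha,\beta)$ of $\I\setminus2^\omega$, add to $X'$ the graph of a continuous mapping $(\alpha,\beta)\to J$ whose set of limit values at each end is all of $J$. The resulting space $X$ is compact. It is connected, because it projects onto $\I$ with connected fibers. Each added graph is an open arc-component of $X$, homeomorphic to $\R$. So $\Carc(X)\setminus\Carc(X')$ consists of the subcontinua of these countably many open sets, and is Borel.

Finally $X$ is a countable union of compact sets, each of which embeds in $2^\omega\times K$ or in $2^\omega\times\I$. So it is one-dimensional and embeds in $\R^3$.
\end{proof}

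\begin{corol}
Every $\cpca$ set $P\subset2^\omega$ other than $\emptyset$ and $2^\omega$ is Borel bireducible with $\Carc(X)$ for some one-dimensional continuum $X\subset\R^3$. In particular $\Carc(X)$ can be complete for any of the classes $\ana$, $\ca$, $\spi$, $\check{\mathcal A}(\cospi)$.
\end{corol}

\begin{proof}
The mapping $j$ is a continuous reduction of $P$ to $\Carc(X)$. In the other direction, use $j^{-1}$ on $j(2^\omega)$, send the Borel set $\Carc(X)\setminus j(2^\omega)$ to a point of $P$, and send the rest to a point outside $P$. The classes mentioned are contained in $\cpca$, have complete sets, and are closed under Borel inverse images.
\end{proof}

\begin{rem}\label{indep}
Thinness is not necessary in Theorem A, and it cannot be replaced by an absolute condition which is both necessary and sufficient. Indeed, fix a lightface $\Pi^1_2$ set $U$ which is $\cpca$-complete. Let $P$ be the $\Pi^1_2$ set of pairs $(\zeta_0,\zeta_1)$ such that $\zeta_0$ is not constructible and $\zeta_1\in U$. The mapping $T(\zeta,t)$ can then be taken recursive. The other data of the construction can be chosen in the constructible universe, and the requirements imposed on them are absolute.

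We obtain one code for a continuum $X$ such that $\Carc(X)$ is Borel if every real is constructible, and $\cpca$-complete otherwise. So no property of codes of continua which is invariant under forcing is provably equivalent, in ZFC, to ``$\Carc(X)$ is $\cospi$''.
\end{rem}

The continua of Theorem D are not locally connected. We do not know whether, for a locally connected continuum $X$, the set $\Carc(X)$ must be either $\cospi$ or $\cpca$-complete.

\end{document}
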